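\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Ch}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Necessity of Group Structure for Meeting the Cut-Set Bound of Two-Way Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-way relay channel, two users exchange messages through a relay. The cut-set bound is known to be achievable when the uplink is a noisy finite-field adder and, for users that ignore feedback, when the uplink is any noiseless function. In this paper, it is shown that noise makes algebraic structure necessary, whatever codes without feedback are used. Take any noiseless uplink that is one-to-one in each input and reveals no part of either input, and perturb it slightly so that every transition has positive probability. The sum-rate corner of the cut-set bound is then achievable if and only if the output depends on the inputs only through their sum in a finite abelian group and an explicit linear program is feasible. This holds for all weak noise exactly when the group is a product of finite fields. For group uplinks with nondegenerate noise of any strength, the group must be nilpotent. Finally, a feedback scheme is shown to achieve the corner on every weakly noisy group of prime-power order, so feedback strictly enlarges the capacity region when such a group is non-abelian.
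\end{abstract}

\section{Introduction}

In the two-way relay channel (TWRC), two users who cannot hear each other exchange messages through a relay. It is the two-user case of the multi-way relay channel (MWRC). Its capacity region is unknown in general, and the standard outer bound is the cut-set bound. This bound is known to be achievable for two broad families of uplinks:
\begin{itemize}
\item \emph{Finite-field adders} with arbitrary additive noise, by Ong, Johnson and Kellett~\cite{ojk} (see \cite{nam08} for the binary case).
\item \emph{Noiseless uplinks} of any form, when the codes are \emph{restricted}, meaning that the users do not use feedback, by Ong and Johnson~\cite{oj}.
\end{itemize}
For the Gaussian uplink, lattice codes come within half a bit of the bound~\cite{nam10}.

\subsection{Functional-Decode-Forward and Group Structure}

The finite-field result is obtained by \emph{functional-decode-forward} (FDF). Both users employ one linear code, and the relay decodes and broadcasts the sum of their codewords. It thereby removes the uplink noise without learning either message. The authors of \cite{ojk} suggested that the relay should decode a function on general MWRCs as well. Can this be done without loss on other uplinks? Is the algebra needed, or is it only a convenient way to build a code? The noiseless result, which uses no algebra, shows no obstruction.

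We answer these questions for restricted codes and weak noise. Call an uplink \emph{tight} if the sum-rate corner of its cut-set region is achievable when the downlink has just enough capacity to carry those two rates. We prove the following.
\begin{itemize}
\item Near any noiseless uplink that is one-to-one in each input and reveals no part of either input, an uplink with positive transition probabilities is tight if and only if it is a noisy abelian group adder that satisfies an explicit set of linear inequalities (Theorem~\ref{thm:main}). In particular, almost none of these uplinks is tight.
\item The noiseless uplinks in this class that remain tight under all weak output noise are exactly the adders over products of finite fields (Corollary~\ref{cor:fields}).
\item At any noise level, subject to a nondegeneracy condition, a tight group uplink is nilpotent. With erasure noise, a Latin square is tight if and only if it is an abelian group table (Corollary~\ref{cor:any}).
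\item With feedback, the corner is achievable on every weakly noisy group of prime-power order (Theorem~\ref{thm:fb}). Hence, unlike in \cite{ojk}, feedback can strictly enlarge the capacity region.
\end{itemize}

The converse assumes nothing about the codebooks or the relay, and has three steps. First, the uplink must be a Latin square followed by noise, and the relay must be able to decode the coordinatewise product of the codewords. Second, two resampling operations on the codewords commute on a large set of coordinates. Because the product corrects errors, they must commute almost everywhere, and this forces a group law. Third, the polynomial Freiman--Ruzsa theorem places both codebooks close to one group code.

We do not determine the capacity of the uplinks that are not tight, and our converses do not cover feedback or more than two users.

\subsection{Other Related Work}

K\"orner and Marton~\cite{km} showed that linear codes can outperform random codes in distributed computation, and Nazer and Gastpar~\cite{ng} carried this over to multiple-access channels. Abelian group codes and their rate losses were analyzed in \cite{cf,kp,sp}, and codes over non-abelian groups in \cite{spna}. Our linear inequalities are a parity-check version of the rate expressions in \cite{sp}, and the random code of Sec.~\ref{sec:codes} is the kernel ensemble described there. Commutator arguments limit the distance of group codes over non-abelian groups~\cite{forney,ipe}. These works concern codes whose structure is given in advance, whereas here the structure has to be derived.

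Karamchandani, Niesen and Diggavi~\cite{knd} showed that the cut-set bound is usually loose for computing a \emph{prescribed} function. In the TWRC the relay may choose any function, or none. Improved bounds are also known for the one-way relay channel (see \cite{egn}), where the destination has a direct observation. We know of no earlier converse that forces a group law on a relay uplink.

Several of our tools are borrowed. The outputs of good codes look memoryless~\cite{sv}. Conditional entropies given random subsets of coordinates come from \cite{mmu}, and revealing a small random subset from \cite{montanari}. Conditionally independent copies are used as in \cite{zy,tao}.

\subsection{Organization}

Sec.~\ref{sec:model} defines the model and quotes two existing results. Sec.~\ref{sec:upper} derives necessary conditions for tightness, and Sec.~\ref{sec:codes} treats abelian groups. Sec.~\ref{sec:main} combines these into the classification. Sec.~\ref{sec:case} studies examples and feedback, and Sec.~\ref{sec:conclusion} lists what remains open.

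\section{Channel Model}\label{sec:model}

\begin{definition}
A TWRC consists of a discrete memoryless \emph{uplink} $\W(y|x_1,x_2)$ from the users to the relay, with finite alphabets and $|\mathcal X_1|,|\mathcal X_2|\ge2$, and an independent discrete memoryless broadcast channel from the relay to the users, the \emph{downlink}. User $k$ receives $U_k$ over a link of capacity $C_k$. We assume that one input distribution attains both capacities, as is the case in \cite{ojk}.
\end{definition}

\begin{definition}
A code of length $n$ has independent uniform messages $M_1,M_2$ of rates $R_1,R_2$. Each relay input is a function of the relay's earlier observations. User $k$ estimates the other message from $M_k$ and its $n$ outputs. The code is \emph{restricted} if the inputs of user $k$ are functions of $M_k$ alone, and \emph{unrestricted} if they may also depend on that user's earlier outputs. A rate pair is \emph{achievable} if it is a limit of rates of codes with $n\to\infty$ and vanishing average error probability.
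\end{definition}

Logarithms are natural. For restricted codes, the cut-set bound gives $R_1\le C_2$, $R_2\le C_1$ and
\begin{equation}\label{eq:cut}
R_1+R_2\le\max_{\lambda_1,\lambda_2}\big[I(X_1;Y|X_2)+I(X_2;Y|X_1)\big],
\end{equation}
where $X_1\sim\lambda_1$ and $X_2\sim\lambda_2$ are independent. We consider uplinks for which the maximizer is unique and has full support. From now on $(\lambda_1,\lambda_2)$ denotes this maximizer, $(X_1,X_2,Y)$ has law $\lambda_1\lambda_2\W$, and outputs of probability zero are deleted. The \emph{corner} is
\[
(R_1^*,R_2^*)=\big(I(X_1;Y|X_2),\,I(X_2;Y|X_1)\big).
\]

\begin{definition}
A downlink is \emph{matched} if $C_2=R_1^*$ and $C_1=R_2^*$. The uplink is \emph{tight} if the corner is achievable by restricted codes for every matched downlink. A \emph{corner sequence} is a sequence of restricted codes, each with its own downlink, such that $n\to\infty$, the error probability vanishes, $R_k\to R_k^*$, $\limsup C_2\le R_1^*$ and $\limsup C_1\le R_2^*$.
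\end{definition}

\begin{remark}\label{rem:gap}
Our converses exclude corner sequences. They therefore give an $\epsilon>0$ such that all achievable pairs satisfy $R_1+R_2\le R_1^*+R_2^*-\epsilon$ for every downlink with $C_2\le R_1^*+\epsilon$ and $C_1\le R_2^*+\epsilon$.
\end{remark}

For a channel $\Ch$ with input alphabet $\mathcal X_k$ and a distribution $\mu\ne\lambda_k$, put
\[
r_{\Ch}(\mu)=\frac{D(\mu\Ch\|\lambda_k\Ch)}{D(\mu\|\lambda_k)}.
\]
A \emph{slice} of $\W$ is a channel obtained by fixing one input. Let $\bar\W_k(y|x_k)$ be the channel obtained by averaging over the other input. Define
\begin{equation}
\alpha=\inf_{\text{slices }\Ch,\ \mu}r_{\Ch}(\mu),\qquad
\eta=\sup_{k,\,\mu}r_{\bar\W_k}(\mu),\qquad
\theta=\sum_y\min_{x_1,x_2}\W(y|x_1,x_2).
\end{equation}
Roughly, $\alpha$ measures how well the relay sees one input when it knows the other, $\eta$ how well it sees that input unaided, and $\theta$ how noisy the uplink is.

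\begin{definition}
The uplink is \emph{regular} if the maximizer in \eqref{eq:cut} is unique and has full support, $\eta<\alpha$, and either all entries of $\W$ are positive or $\eta=0<\theta$.
\end{definition}

Regularity will be verified in Sec.~\ref{sec:main} for the channels of interest. Note that it implies $\theta>0$.

A \emph{Latin square} is an operation $*$ on a set $\mathcal Q$ of $q\ge2$ elements that is a bijection in each argument. Write $\pi_a(x)=x*a$. The permutations $\pi_b^{-1}\pi_a$ generate a transitive group $\Gamma$ on $\mathcal Q$.

\begin{definition}
Let $\mathcal P_0$ be the partition of $\mathcal Q$ into points. Given $\mathcal P_j$, consider the permutation group that $\Gamma$ induces on its blocks, and obtain $\mathcal P_{j+1}$ by merging the blocks in each orbit of the center of that group. The \emph{class} $c$ of the Latin square is the least $j$ for which $\mathcal P_j$ has one block, and $c=\infty$ if there is none.
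\end{definition}

Each $\mathcal P_j$ is $\Gamma$-invariant, so its blocks have equal size. If $*$ is a group law, $\Gamma$ consists of the right multiplications and $\mathcal P_j$ of the cosets of the $j$-th center. Then $c$ is the nilpotency class.

\begin{lemma}\label{lem:class1}
A Latin square of class $1$ is an abelian group law, after the two inputs and the product are relabeled.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:class1}]
The center of $\Gamma$ is transitive, so an element of $\Gamma$ that fixes one point fixes all points. Thus $|\Gamma|=q$ and $\Gamma$ equals its center. Fix $b$ and $x_0$, and let $g_x\in\Gamma$ send $x_0$ to $x$. The maps $x\mapsto g_x$ and $a\mapsto h_a=\pi_b^{-1}\pi_a$ are bijections onto $\Gamma$, and $x*a=\pi_b\big((h_ag_x)(x_0)\big)$.
\end{proof}

Bold letters denote sequences of length $n$, and $\bs X=(\bs X_1,\bs X_2)$. The subsequence of $\bs Y$ on a set $A$ is $\bs Y_A$. A \emph{$t$-subset} contains each index independently with probability $t$, independently of everything else. Disjoint random subsets are formed by assigning the indices independently. All information quantities are conditioned on, and averaged over, such sets. We write $u\doteq v$ for $u=v+o(n)$, and $u\lesssim v$ for $u\le v+o(n)$.

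\subsection{Existing Results}

We use the following two results.

\begin{lemma}[Marton~\cite{marton}]\label{lem:marton}
Any distribution $P$ and any product distribution $Q$ on $\mathcal Y^n$ have a coupling whose expected Hamming distance is at most $\sqrt{nD(P\|Q)/2}$.
\end{lemma}

For random variables in an abelian group, let $d(Z_1,Z_2)=H(Z_1+Z_2)-\frac12H(Z_1)-\frac12H(Z_2)$, computed with $Z_1$ and $Z_2$ independent.

\begin{theorem}[Gowers, Green, Manners and Tao~{\cite[Theorem 1.3]{ggmt}}]\label{thm:pfr}
Let $Z_1,Z_2$ take values in a finite abelian group in which $mg=0$ for all $g$. There is a subgroup $\mathcal C$ such that, for $Z$ uniform on $\mathcal C$, both $d(Z_1,Z)$ and $d(Z_2,Z)$ are at most an absolute constant times $m^3d(Z_1,Z_2)$.
\end{theorem}

\section{Necessary Conditions for Meeting the Cut-Set Bound}\label{sec:upper}

In this section we fix a regular uplink and a corner sequence. Only the marginals of the downlink affect a restricted code, so we take $\bs U_1$ and $\bs U_2$ conditionally independent given $\bs Y$. Put $\bs U=(\bs U_1,\bs U_2)$. Then $\bs X-\bs Y-\bs U$ is a Markov chain.

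\subsection{Codes Near the Corner}

We begin with a standard replacement argument (cf.~\cite{pw}).

\begin{lemma}\label{lem:hybrid}
Suppose that $r_{\Ch_i}(\mu)\ge r_{\Ch_i'}(\mu)$ for all $i$ and $\mu$. Then the divergence between the outputs produced by $\bs X_k$ and by an i.i.d.\ $\lambda_k$ input is at least as large for $\prod_i\Ch_i$ as for $\prod_i\Ch_i'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Replace one channel at a time, and apply the chain rule with that coordinate last. Only the last term changes. It is the average of $D(\mu\Ch_i\|\lambda_k\Ch_i)$, where $\mu$ is the law of $X_{ki}$ given the other outputs.
\end{proof}

\begin{lemma}\label{lem:corner}
The following statements hold, also with the users interchanged.
\begin{enumerate}
\item[(a)] $H(\bs X_1)\doteq nR_1^*$, $H(\bs X_1|\bs U,\bs X_2)\doteq0$ and $I(\bs U;\bs Y|\bs X)\doteq0$.
\item[(b)] $\sum_i\|P_{X_{1i}}-\lambda_1\|\doteq0$ and $H(\bs Y|\bs X_2)\doteq nH(Y|X_2)$.
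\item[(c)] $H(\bs X_{1,A})\doteq\alpha nH(X_1)$ for an $\alpha$-subset $A$.
\item[(d)] $H(\bs X_{1,F}|\bs Y)\gtrsim\gamma nH(X_1|Y)$ for a $\gamma$-subset $F$, where $\gamma=\alpha-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
(a) Fano's inequality gives $H(\bs X_1|\bs U_2,\bs X_2)\doteq0$ and $nR_1\lesssim I(\bs X_1;\bs U_2|\bs X_2)\le H(\bs X_1)\le nR_1$. Hence
\[
I(\bs U_2;\bs Y|\bs X)=I(\bs U_2;\bs Y)-I(\bs U_2;\bs X)\lesssim nC_2-nR_1\lesssim0.
\]
The same holds for $\bs U_1$. By conditional independence, $I(\bs U;\bs Y|\bs X)$ is at most the sum of these two quantities.

(b) We have
\[
nR_1^*\lesssim I(\bs X_1;\bs Y|\bs X_2)=\sum_iI(X_{1i};Y_i|X_{2i})-\Big[\sum_iH(Y_i|X_{2i})-H(\bs Y|\bs X_2)\Big].
\]
Add the corresponding inequality for user 2. Both brackets are nonnegative, so both are $o(n)$, and the marginals attain the maximum in \eqref{eq:cut} on average. Uniqueness of the maximizer and compactness give (b). Consequently, time averages of continuous functions of the marginals may be evaluated at $\lambda_1\lambda_2\W$. In particular,
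\begin{equation}\label{eq:memoryless}
D\big(P_{\bs Y|\bs X_k}\,\big\|\,\bar\W_k^n\,\big|\,P_{\bs X_k}\big)\doteq0,\qquad k=1,2.
\end{equation}

(c) Take $k=2$ in \eqref{eq:memoryless} and fix $\bs X_2$. The two distributions are the outputs of a product of slices, for the input $\bs X_1$ and for an i.i.d.\ input. The channel that passes its input with probability $\alpha$ and otherwise erases it has $r\equiv\alpha$. By Lemma~\ref{lem:hybrid}, the mean of $D(P_{\bs X_{1,A}}\|\lambda_1^A)$ is $o(n)$. With (b), this proves (c).

(d) Let $\bar{\bs Y}$ be the output of $\bar\W_1^n$ for the input $\bs X_1$. The channel that outputs $\bar Y$ and, with probability $\gamma$, also its input has $r\le\gamma+(1-\gamma)\eta\le\alpha$. As in (c), the law of $(\bs X_{1,F},\bar{\bs Y})$ is within divergence $o(n)$ of the i.i.d.\ one. By the chain rule and (b),
\[
H(\bs X_{1,F}|\bar{\bs Y})\doteq\gamma nH(X_1|Y).
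\]
By \eqref{eq:memoryless} with $k=1$ and Lemma~\ref{lem:marton}, we can couple $\bs Y$ and $\bar{\bs Y}$, given $\bs X_1$, so that their expected Hamming distance is $o(n)$. Then $H(\bs Y|\bar{\bs Y})\doteq0$ by Fano's inequality. Finally, $H(\bs X_{1,F}|\bs Y)\ge H(\bs X_{1,F}|\bar{\bs Y})-H(\bs Y|\bar{\bs Y})$.
\end{proof}

\subsection{The Uplink Is a Latin Square}

\begin{theorem}\label{thm:latin}
If a regular uplink has a corner sequence, then $\lambda_1$ and $\lambda_2$ are uniform, and after relabeling
\[
\W(y|x_1,x_2)=\V(y|x_1*x_2)
\]
for a Latin square $*$ and a channel $\V$ with distinct rows. Put $S=X_1*X_2$ and $R^*=I(S;Y)=R_1^*=R_2^*$. Along a subsequence, the coordinatewise product $\bs S=\bs X_1*\bs X_2$ satisfies
\begin{equation}\label{eq:doubling}
H(\bs S|\bs Y)\doteq0,\qquad H(\bs S)\doteq H(\bs X_1)\doteq H(\bs X_2)\doteq nR^*.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:latin}]
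\emph{Step 1: Two entropy estimates.} Let $B$ be a $\beta$-subset. The Markov chain $\bs X-\bs Y-\bs U$ and Lemma~\ref{lem:corner}(a),(b) give
\begin{align*}
I(\bs Y_B;\bs U|\bs Y_{B^c},\bs X_{2,B})
&\ge I(\bs X_1;\bs U|\bs Y_{B^c},\bs X_2)\doteq H(\bs X_1|\bs Y_{B^c},\bs X_2)\\
&\ge H(\bs X_1)-(1-\beta)\sum_iI(X_{1i};Y_i|X_{2i})\doteq\beta nR_1^*.
\end{align*}
Also $H(\bs Y_B|\bs X_{2,B})\lesssim\beta nH(Y|X_2)$. Put $h=H(Y|X_1,X_2)=H(Y|X_2)-R_1^*$. Subtracting, and arguing likewise for the other user, we get
\begin{equation}\label{eq:up}
H(\bs Y_B|\bs Y_{B^c},\bs X_{k,B},\bs U)\lesssim\beta nh,\qquad k=1,2.
\end{equation}
In the other direction,
\begin{equation}\label{eq:low}
H(\bs Y_B|\bs Y_{B^c},\bs X,\bs U)\ge H(\bs Y_B|\bs X)-I(\bs U;\bs Y|\bs X)\doteq\beta nh.
\end{equation}
The error terms are uniform in $\beta$. Let $\beta\to0$ so slowly that they are $o(\beta n)$.

\emph{Step 2: A single-letter auxiliary variable.} Let $T$ be an independent uniform index, and define
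\[
E=(T,B,\bs U,\bs X_{B\setminus T},\bs Y_L),\qquad L=\{i:i<T\}\cup(B^c\setminus T).
\]
Expand the left sides of \eqref{eq:up} and \eqref{eq:low} by the chain rule over $i\in B$, in increasing order. Conditioned on containing $i$, the set $B$ is distributed as $B\cup\{i\}$. Dividing by $\beta n$, we obtain
\begin{equation}\label{eq:E1}
H(Y_T|X_{kT},E)\le h+o(1),\qquad H(Y_T|X_{1T},X_{2T},E)\ge h-o(1).
\end{equation}
Take $F$ in Lemma~\ref{lem:corner}(d) independent of $B$. Since $\bs X-\bs Y-\bs U$ and $H(\bs X_B)=O(\beta n)$,
\begin{equation}\label{eq:E2}
H(X_{kT}|Y_T,E)\ge\frac1n\sum_iH(X_{ki}|\bs Y,\bs X_B)\ge\frac{H(\bs X_{k,F}|\bs Y,\bs X_B)}{\gamma n}\ge H(X_k|Y)-o(1).
\end{equation}

The conditional law of $(X_{1T},X_{2T},Y_T)$ given $E$ is a random point of a fixed simplex. Each conditional entropy on the left of \eqref{eq:E1} and \eqref{eq:E2} is the mean of a continuous function of that point. Pass to a subsequence along which the law of the point converges. In the limit we have a variable, again called $E$, jointly distributed with $(X_1,X_2,Y)\sim\lambda_1\lambda_2\W$, such that
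\[
H(Y|X_k,E)=H(Y|X_1,X_2,E)=H(Y|X_1,X_2),\qquad H(X_k|Y,E)=H(X_k|Y).
\]

\emph{Step 3: Consequences for $\W$.} For almost every value $e$ of $E$, and every pair with $P(x_1,x_2|e)>0$, these equalities and Bayes' rule give
\begin{equation}\label{eq:bayes}
\W(y|x_1,x_2)=P(y|x_k,e)=\frac{P(y|e)P(x_k|y)}{P(x_k|e)},\qquad k=1,2.
\end{equation}
Every pair $(x_1,x_2)$ occurs for a set of $e$ of positive probability.

We claim that each $X_k$ is independent of $Y$. This is immediate if $\eta=0$. Otherwise $\W$ is positive. Comparing $k=1$ with $k=2$ in \eqref{eq:bayes} shows that $P(x_1|y)/P(x_2|y)$ does not depend on $y$, for any pair. Summing over $x_1$ shows that $P(x_2|y)$ does not depend on $y$, and then neither does $P(x_1|y)$.

Since $P(x_k|y,e)=P(x_k|y)$, it follows that $P(x_k|e)=\lambda_k(x_k)$. So \eqref{eq:bayes} becomes $\W(\cdot|x_1,x_2)=P(\cdot|e)$.

Call two input pairs equivalent if their rows in $\W$ are equal. The support of $P(x_1,x_2|e)$ lies in one equivalence class, and it meets every value of each input. Since $\alpha>0$, the rows within a slice are distinct, so a class meets each value of each input at most once. Hence every class is a perfect matching between $\mathcal X_1$ and $\mathcal X_2$, and the classes form a Latin square. For every pair, choosing $e$ appropriately gives $\lambda_1(x_1)=P(x_1,x_2|e)=\lambda_2(x_2)$. So both distributions are uniform.

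\emph{Step 4: The relay can decode the product.} In the limit, $S$ is a function of $E$. Hence $H(S_T|E)\to0$ along the subsequence, and
\[
H(\bs S|\bs Y)\le H(\bs X_B)+\sum_iH(S_i|\bs Y,\bs X_B)\le O(\beta n)+nH(S_T|E)\doteq0.
\]
Therefore $H(\bs X_k)\le H(\bs S)\doteq I(\bs S;\bs Y)\le\sum_iI(S_i;Y_i)\doteq nR^*$. Lemma~\ref{lem:corner}(a) completes \eqref{eq:doubling}.
\end{proof}

\subsection{The Latin Square Has Bounded Class}

\begin{theorem}\label{thm:class}
The class of the Latin square in Theorem~\ref{thm:latin} is finite and satisfies
\begin{equation}
c\,\alpha\le1-\theta.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We work along the subsequence of Theorem~\ref{thm:latin}. Since $H(\bs S|\bs X_1)=H(\bs X_2)$ and $H(\bs S|\bs X_2)=H(\bs X_1)$, \eqref{eq:doubling} gives
\begin{equation}\label{eq:indep}
I(\bs S;\bs X_1)\doteq I(\bs S;\bs X_2)\doteq0.
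\end{equation}
If $B$ and $J$ are disjoint random subsets of densities $\alpha-\epsilon$ and $\epsilon$, then Lemma~\ref{lem:corner}(c) gives
\begin{equation}\label{eq:unif}
H(\bs X_{k,J}|\bs X_{k,B})\doteq\epsilon n\log q.
\end{equation}

Let $[x]_j$ be the block of $\mathcal P_j$ that contains $x$. For a product symbol $s$, let $\langle s\rangle_j=[\pi_{b_0}^{-1}s]_j$, where $b_0$ is fixed. For each $a$, the values $[x]_j$ and $\langle x*a\rangle_j$ determine each other. Say that \emph{level $j$ is known at $t$} if
\[
\sum_iH(\langle S_i\rangle_j|\bs S_{A\setminus i})\doteq0
\]
for a $t$-subset $A$. This property is monotone in $t$. Let $t_j$ be the infimum of the values at which it holds.

For disjoint random subsets $A,J$ of densities $t,\epsilon$, we have
\[
\sum_{i\in J}H(\langle S_i\rangle_j|\bs S_{(A\cup J)\setminus i})\le H(\langle\bs S_J\rangle_j|\bs S_A)\le\sum_{i\in J}H(\langle S_i\rangle_j|\bs S_A),
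\]
with the sums averaged over the sets. So if level $j$ is known at $t$, the middle term is $o(n)$. If the middle term is $o(n)$, then level $j$ is known at $t+\epsilon$.

We shall prove three facts:
\begin{enumerate}
\item[(i)] $t_0\le1-\theta$.
\item[(ii)] If $\mathcal P_j$ has more than one block, then $t_j\ge\alpha$.
\item[(iii)] If $\alpha\le t_j\le1-\theta$, then $t_{j+1}\le t_j-\alpha$.
\end{enumerate}
Together they give $\alpha\le t_j\le1-\theta-j\alpha$ for all $j<c$, which proves the theorem.

For (i), all rows of $\V$ share a common part of mass $\theta$. So $\bs Y$ can be generated from $\bs S_A$, where $A$ is a $(1-\theta)$-subset, and $H(\bs S|\bs S_A)\le H(\bs S|\bs Y)\doteq0$.

For (ii), conditioning on $\bs X_2$ in \eqref{eq:unif} gives $H(\bs S_J|\bs S_B)\doteq\epsilon n\log q$. The blocks have equal size, so $H(\langle\bs S_J\rangle_j|\bs S_B)\gtrsim\epsilon n\log|\mathcal P_j|$. Hence level $j$ is not known at $\alpha-\epsilon$.

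For (iii), fix $0<\epsilon<\min\{\alpha,\theta/2\}$. Take disjoint random subsets $A,B,J$ of densities
\[
t=t_j-\alpha+2\epsilon,\qquad\alpha-\epsilon,\qquad\epsilon.
\]
Level $j$ is known at the density $t_j+\epsilon$ of $A\cup B$. Everything below is conditioned on these sets.

\emph{Step 1: Two resamplings.} Let $\bs x\sim\bs X_1$ and $\bs a,\bs b\sim\bs X_2$ be independent. Draw $\bs a'$ from the conditional law of $\bs a$ given $(\bs x*\bs a,\bs a_A)$. Then draw $\bs b'$ from the conditional law of $\bs b$ given
\[
\Omega=(\bs a,\bs a',\bs x*\bs b,\bs b_B).
\]
Each draw uses fresh randomness. Define the coordinatewise permutations
\[
\rho=\pi_{\bs a'}^{-1}\pi_{\bs a},\qquad\sigma=\pi_{\bs b'}^{-1}\pi_{\bs b}.
\]
Then $\rho$ is the identity on $A$, and $\sigma$ is the identity on $B$. By construction, $(\rho\bs x,\bs a',\bs b)$ has the law of $(\bs x,\bs a,\bs b)$, and $(\sigma\bs x,\bs b',\bs a,\bs a')$ has the law of $(\bs x,\bs b,\bs a,\bs a')$. Hence both sequences
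\[
(\sigma\rho\bs x)*\bs b'=(\rho\bs x)*\bs b\qquad\text{and}\qquad(\rho\sigma\bs x)*\bs b'
\]
have the law of $\bs S$. They agree on $A\cup B$, because at each such coordinate one of $\rho,\sigma$ is the identity.

Since level $j$ is known, there is an estimator of $\langle\bs S_J\rangle_j$ from $\bs S_{A\cup B}$ that makes $o(n)$ symbol errors in expectation. It returns the same answer for our two sequences. Therefore
\begin{equation}\label{eq:commute}
\mathbb E\,\#\big\{i\in J:[\sigma_i\rho_ix_i]_j\ne[\rho_i\sigma_ix_i]_j\big\}\doteq0.
\end{equation}

\emph{Step 2: Given $\rho$, the other variables are nearly uniform on $J$.} We have $\bs a'_A=\bs a_A$, and $\bs x$ is independent of $\bs a$. So by \eqref{eq:indep},
\[
I(\bs x;\bs a,\bs a')=H(\bs a'|\bs a)-H(\bs a'|\bs x,\bs a)\le H(\bs a|\bs a_A)-H(\bs a|\bs x*\bs a,\bs a_A)\le I(\bs X_2;\bs S)\doteq0.
\]
Since $\bs b$ is independent of $(\bs x,\bs a,\bs a')$,
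\[
I(\bs x;\bs x*\bs b|\bs a,\bs a')\le H(\bs S)-H(\bs X_2)\doteq0.
\]
Thus $I(\bs x;\bs a,\bs a',\bs x*\bs b)\doteq0$. Given $\bs x*\bs b$, the symbols $x_i$ and $b_i$ determine each other. By \eqref{eq:unif},
\[
H(\bs b'_J|\bs x,\bs b,\bs a,\bs a')=H(\bs b_J|\Omega)=H(\bs x_J|\bs a,\bs a',\bs x*\bs b,\bs x_B)\doteq\epsilon n\log q.
\]
Likewise, $H(\bs x_J|\bs a,\bs a')$ and $H(\bs b_J|\bs x,\bs a,\bs a')$ are each $\epsilon n\log q+o(n)$. Hence
\[
H(\bs x_J,\bs b_J,\bs b'_J|\bs a,\bs a')\doteq3\epsilon n\log q.
\]
Let $v_i$ be the total variation distance from uniform of the law of $(x_i,b_i,b_i')$ given $(a_i,a_i')$. Subadditivity of entropy and Pinsker's inequality give $\mathbb E\sum_{i\in J}v_i\doteq0$.

\emph{Step 3: $\rho$ is central.} Call $i$ \emph{bad} if the action of $\rho_i$ on $\mathcal P_j$ is not central in the group induced by $\Gamma$. This depends only on $(a_i,a_i')$. As $(b_i,b_i')$ varies, $\sigma_i$ runs through all the generators of $\Gamma$. So for a bad $i$, at least one of the $q^3$ triples $(x_i,b_i,b_i')$ produces the inequality in \eqref{eq:commute}. That event then has conditional probability at least $q^{-3}-v_i$. By \eqref{eq:commute} and Step 2, the expected number of bad $i\in J$ is $o(n)$.

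If $i$ is not bad, then $[\rho_ix_i]_{j+1}=[x_i]_{j+1}$. Fano's inequality gives $H([\bs x_J]_{j+1}|\rho\bs x)\doteq0$. Now $\rho\bs x$ is conditionally independent of $\bs x$ given $(\bs x*\bs a,\bs x_A)$, so
\[
H([\bs x_J]_{j+1}|\bs x*\bs a,\bs x_A)\doteq0.
\]
By \eqref{eq:indep} we may drop $\bs x*\bs a$ from the conditioning. Using \eqref{eq:indep} once more,
\[
H(\langle\bs S_J\rangle_{j+1}|\bs S_A)\doteq H(\langle\bs S_J\rangle_{j+1}|\bs S_A,\bs X_2)=H([\bs X_{1,J}]_{j+1}|\bs X_{1,A})\doteq0.
\]
So level $j+1$ is known at $t+\epsilon=t_j-\alpha+3\epsilon$. Letting $\epsilon\to0$ proves (iii).
\end{proof}

\section{Abelian Groups and Group Codes}\label{sec:codes}

Let $G$ be a finite abelian group, let $S$ be uniform on $G$, and let $Y$ be the output of a channel $\V$ with input $S$. Let $\ell$ range over the prime powers greater than $1$ that divide the exponent of $G$. For a subgroup $K\le G$, let $K_\ell\le\Z_\ell$ be generated by the images of $K$ under all homomorphisms $G\to\Z_\ell$.

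\begin{definition}
The channel $\V$ satisfies the \emph{group condition} if there are numbers $w_\ell\ge0$ such that
\begin{equation}\label{eq:G}
\sum_\ell w_\ell\log\ell=H(S|Y),\qquad
\sum_\ell w_\ell\log|K_\ell|\ge H(S|Y,S+K)\quad\text{for all }K\le G.
\end{equation}
\end{definition}

Here $S+K$ is the coset of $S$. The number $w_\ell$ counts parity checks modulo $\ell$ per channel use.

\begin{theorem}\label{thm:abelian}
Let $\W(y|x_1,x_2)=\V(y|x_1+x_2)$ be regular. If \eqref{eq:G} holds, the uplink is tight. Otherwise it has no corner sequence.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Translating the two inputs in opposite directions preserves the objective in \eqref{eq:cut}. So the unique maximizer is uniform, and $R^*=\log|G|-H(S|Y)$.

\emph{Necessity.} Suppose that there is a corner sequence. The rows of $\V$ are distinct because $\alpha>0$, so Theorem~\ref{thm:latin} applies with $\bs S=\bs X_1+\bs X_2$. It gives $d(\bs X_1,\bs X_2)\doteq0$.

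Theorem~\ref{thm:pfr} provides a subgroup $\mathcal C\le G^n$ with $d(\bs X_k,Z)\doteq0$ for $Z$ uniform on $\mathcal C$. Let $\phi$ be the quotient map by $\mathcal C$. The entropy $H(\bs X_k+Z)=H(\phi(\bs X_k))+\log|\mathcal C|$ is at least $H(\bs X_k)$ and at least $\log|\mathcal C|$, and it exceeds their mean by $o(n)$. Therefore
\begin{equation}\label{eq:near}
\log|\mathcal C|\doteq nR^*,\qquad H(\phi(\bs X_1))\doteq H(\phi(\bs X_2))\doteq H(\phi(\bs S))\doteq0.
\end{equation}

Fix $K\le G$. Each coset of $\mathcal C$ meets $|\mathcal C|/|\mathcal C\cap K^n|$ cosets of $K^n$. By \eqref{eq:doubling}, \eqref{eq:near} and Lemma~\ref{lem:corner}(b),
\begin{align*}
\log|\mathcal C\cap K^n|&\lesssim H(\bs S|\bs S+K^n)\doteq I(\bs S;\bs Y|\bs S+K^n)\\
&\le\sum_iI(S_i;Y_i|S_i+K)\doteq n\big[\log|K|-H(S|Y,S+K)\big].
\end{align*}
Thus $\log|\phi(K^n)|\gtrsim nH(S|Y,S+K)$.

Write $G^n/\mathcal C\cong\prod_\ell\Z_\ell^{m_\ell}$. Then $\sum_\ell m_\ell\log\ell\doteq nH(S|Y)$. Each component of $\phi$ maps $K^n$ into the corresponding $K_\ell$, so $\log|\phi(K^n)|\le\sum_\ell m_\ell\log|K_\ell|$. Any limit point of $(m_\ell/n)_\ell$ satisfies \eqref{eq:G}.

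\emph{Sufficiency.} Fix $R<R^*$ and a small $\epsilon>0$. Put $m_\ell=\lceil n(w_\ell+\epsilon)\rceil$, and let $\phi:G^n\to\prod_\ell\Z_\ell^{m_\ell}$ be a uniformly random homomorphism. For large $n$ its kernel has more than $e^{nR}$ elements. The kernel therefore has a subgroup $\mathcal C$ of order between $e^{nR}$ and $|G|e^{nR}$.

Each user sends a codeword of $\mathcal C$ plus its own uniform dither, known to all nodes. Then $\bs S$ is uniform and independent of $\phi$, and the relay knows $\phi(\bs S)$. It looks for the unique sequence with this syndrome that is jointly typical with $\bs Y$.

Consider a competing sequence whose difference from $\bs S$ has coordinates generating $K\ne0$. The image of this difference under $\phi$ is uniform on $\prod_\ell K_\ell^{m_\ell}$, so it vanishes with probability $\prod_\ell|K_\ell|^{-m_\ell}$. There are at most $\exp\{n[H(S|Y,S+K)+\epsilon']\}$ jointly typical competitors of this kind, where $\epsilon'$ can be made arbitrarily small. Some $K_\ell$ is nontrivial, so \eqref{eq:G} makes the union bound vanish.

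The relay removes the dithers and broadcasts the sum of the codewords during the next block. This is possible because $R<C_1=C_2$. Each user subtracts its own codeword. Over many blocks the delay costs no rate, and $\phi$ and the dithers can be fixed by averaging.
\end{proof}

\begin{remark}
Equation \eqref{eq:near} also describes the optimal codes. Along a subsequence, both codewords lie in cosets of one group code of the same rate, and the coset labels carry only $o(n)$ nats. In this sense, codes closed under addition are necessary even on the regular finite-field channels of \cite{ojk}.
\end{remark}

\section{The Tight Uplinks}\label{sec:main}

\subsection{Weak Noise}

Call a surjection $f:\mathcal X_1\times\mathcal X_2\to\mathcal Y$ a \emph{superposition rule} if it is one-to-one in each argument, and no nonconstant function of $x_1$ alone, or of $x_2$ alone, is a function of $f(x_1,x_2)$. Latin squares are examples, and so is integer addition on two intervals. A \emph{$\delta$-noisy version} of $f$ is an uplink with positive entries and $\W(f(x_1,x_2)|x_1,x_2)\ge1-\delta$ for all inputs.

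\begin{lemma}\label{lem:weak}
For every superposition rule $f$ there is a $\delta\in(0,\frac12)$ such that every $\delta$-noisy version of $f$ is regular and has $\alpha>\frac12$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
As $\delta\to0$, the objective in \eqref{eq:cut} converges uniformly to $H(X_1)+H(X_2)$. So every maximizer approaches the uniform pair. Write the objective as $H(Y|X_1)+H(Y|X_2)-2H(Y|X_1,X_2)$. Near the uniform pair, an output that is impossible under $f$ for the conditioning values contributes $O(\delta\log(1/\delta))$ to the second derivatives. The Hessians therefore converge too, and the objective is strictly concave on a fixed neighborhood. Hence the maximizer is unique and has full support.

For a distribution $\lambda$ near uniform, put $\Delta=\mu-\lambda$ and $\nu_t=\lambda+t\Delta$. Taylor's formula gives
\[
D(\mu\Ch\|\lambda\Ch)=\int_0^1(1-t)\sum_y\frac{(\Delta\Ch)(y)^2}{(\nu_t\Ch)(y)}\,dt.
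\]
Since $\nu_t\ge(1-t)\lambda$, the contribution of $y$ to the integrand is at most a constant times $\|\Delta\|^2(\lambda\Ch)(y)$. By dominated convergence, $D(\mu\Ch\|\lambda\Ch)/\|\Delta\|^2$ extends to a continuous function of $\Ch$, $\lambda$, $\mu$ and the direction of $\Delta$, on a compact set. For the identity channel this function is positive. So the ratios $r$ converge uniformly to their noiseless values as $\delta\to0$.

For a noiseless slice the ratio is $1$, so $\alpha\to1$. For a noiseless averaged channel, the Cauchy--Schwarz inequality gives
\[
\sum_y\frac{(\Delta\Ch)(y)^2}{(\nu_t\Ch)(y)}\le\sum_x\frac{\Delta(x)^2}{\nu_t(x)},\qquad t<1.
\]
Equality requires $\Delta(x)/\nu_t(x)$ to be a function of the output. It would then be constant, and hence zero. So the extended ratio is below $1$ throughout the compact set, and $\limsup\eta<1$.
\end{proof}

We can now state the main result.

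\begin{theorem}\label{thm:main}
Let $f$ be a superposition rule, and let $\delta$ be as in Lemma~\ref{lem:weak}. A $\delta$-noisy version $\W$ of $f$ is tight if and only if, after relabeling,
\begin{enumerate}
\item $f$ is the addition of a finite abelian group,
\item $\W(y|x_1,x_2)=\V(y|x_1+x_2)$ for some channel $\V$, and
\item $\V$ satisfies the group condition \eqref{eq:G}.
\end{enumerate}
In every other case the strict gap of Remark~\ref{rem:gap} holds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a corner sequence. By Theorem~\ref{thm:latin}, $\W$ factors through a Latin square. Since $\delta<\frac12$, equal rows of $\W$ have equal values of $f$. Each class of equal rows is a perfect matching and $f$ is one-to-one in each argument, so the Latin square is $f$.

Theorem~\ref{thm:class} and $\alpha>\frac12$ give $c=1$. By Lemma~\ref{lem:class1}, $f$ is an abelian group law. Theorem~\ref{thm:abelian} gives the third condition, and also shows that the three conditions suffice.
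\end{proof}

\begin{corollary}\label{cor:fields}
Let $f$ be a superposition rule. The uplink $\V(y|f(x_1,x_2))$ is tight for every positive channel $\V$ sufficiently close to the identity if and only if, after relabeling, $f$ is addition in a product of finite fields.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
By Theorem~\ref{thm:main}, we may assume that $f$ is addition in an abelian group $G$. Such a group is the additive group of a product of finite fields exactly when its exponent is squarefree.

Suppose that the exponent is squarefree. Let $S_p$ be the component of $S$ for the prime $p$, and set
\[
w_p\log p=H\big(S_p\,\big|\,Y,(S_{p'})_{p'<p}\big).
\]
If $p$ divides $|K|$, then $K_p=\Z_p$. If not, then $S+K$ determines $S_p$. The chain rule now gives \eqref{eq:G} for every $\V$.

Suppose instead that the Sylow $p$-subgroup $G_p$ has exponent $p^a$ with $a\ge2$. Take $K=pG_p\ne0$. Then $\log|K_\ell|\le(1-1/a)\log\ell$ for every $\ell$. For additive noise $Y=S+N$, condition \eqref{eq:G} thus requires
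\[
H(N|N+K)\le(1-1/a)H(N).
\]
Give one nonzero element of $K$ probability $\tau$, and every other nonzero element of $G$ probability $\tau^2$. As $\tau\to0$, the ratio $H(N|N+K)/H(N)$ tends to $1$. By Theorem~\ref{thm:abelian}, the uplink is not tight for small $\tau$.
\end{proof}

\subsection{Noise of Any Strength}

\begin{corollary}\label{cor:any}
Let $\W(y|x_1,x_2)=\V(y|x_1*x_2)$ for a Latin square $*$. Suppose that $\V$ has linearly independent rows, that its capacity is attained by the uniform input, and that $\theta>0$.
\begin{enumerate}
\item If $\W$ is tight, then $*$ has finite class. In particular, if $*$ is a group law, the group is nilpotent.
\item If $\V$ is an erasure channel with erasure probability in $(0,1)$, then $\W$ is tight if and only if $*$ is an abelian group law after relabeling.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Linear independence makes the capacity-achieving input of $\V$ unique. So the uniform pair is the only maximizer in \eqref{eq:cut}, and $\eta=0$. Linear independence, Pinsker's inequality and $D(\mu\|\lambda_k)\le q\|\mu-\lambda_k\|_2^2$ give $\alpha>0$. The uplink is therefore regular, and Theorem~\ref{thm:class} proves the first claim.

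For erasures, $\theta$ is the erasure probability and $\alpha=1-\theta$, so tightness forces $c=1$. Conversely, let $G=\prod_\ell\Z_\ell^{m_\ell}$ and put $w_\ell=\theta m_\ell$. Each $K$ is contained in $\prod_\ell K_\ell^{m_\ell}$, and $H(S|Y,S+K)=\theta\log|K|$. So \eqref{eq:G} holds.
\end{proof}

\section{A Case Study: Small Alphabets, With and Without Feedback}\label{sec:case}

\subsection{Restricted Codes}

Each of the following uplinks is tight when it is noiseless~\cite{oj}.
\begin{itemize}
\item \emph{The integer adder} $x_1+x_2\in\{0,1,2\}$ with binary inputs is not a Latin square. No sufficiently weak noisy version of it is tight. Positivity matters here: if the only noise is erasure, the relay can reduce its output modulo two and reach the corner.
\item \emph{The group $\Z_4$} with weak positive additive noise $N$ has only one nontrivial constraint in \eqref{eq:G}, from $K=\{0,2\}$. It is tight if and only if $H(N\bmod2)\ge\frac12H(N)$. The field of four elements is tight for all such noise.
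\item \emph{The quaternion group} of order $8$ has class $2$. No sufficiently weak noisy version of it is tight.
\item \emph{The symmetric group} $S_3$ is not nilpotent. It is not tight for any noise covered by Corollary~\ref{cor:any}.
\end{itemize}

\subsection{Functional-Decode-Forward with Feedback}

For the quaternion group, feedback closes the gap. Once the users have exchanged the lower levels of their inputs, they both know the carry into the next level. They can then compute parity checks for that level and send them later.

\begin{theorem}\label{thm:fb}
Let $G$ be any group of order $p^m$, with $p$ prime. Let $Y=X_1X_2N$, where the noise $N\in G$ satisfies $H(N)<\log p$. Put $R^*=\log|G|-H(N)$. For every downlink with $C_1=C_2=R^*$, the capacity region for unrestricted codes is $[0,R^*]^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
The downlink cuts give the converse. For achievability, take a central series of $G$ with factors of order $p$. It gives coordinates $g^{(1)},\dots,g^{(m)}\in\Z_p$ in which
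\[
(gh)^{(l)}=g^{(l)}+h^{(l)}+\kappa_l\big(g^{(<l)},h^{(<l)}\big),\qquad\kappa_1=0.
\]
For uniform $S$, put $h_l=H(S^{(l)}|Y,S^{(<l)})/\log p$. Then $\sum_lh_l=H(N)/\log p<1$. Choose $n_l=\lceil n(h_l+\epsilon)\rceil$, with $\epsilon$ small enough that $\sum_ln_l\le n$.

By linear Slepian--Wolf coding~\cite{csiszar}, there are full-rank $n_l\times n$ matrices $\mathsf H_l$ over $\Z_p$ with the following property. If $\bs S$ is uniform on $G^n$, then $\bs S^{(l)}$ can be recovered from $(\mathsf H_l\bs S^{(l)},\bs Y,\bs S^{(<l)})$ with vanishing error probability. We transmit in blocks of $n$ uses.

\emph{On the uplink.} On each level $l\ge2$, each user sends $n$ fresh message symbols without coding. On level $1$, it encodes a \emph{payload} of $n-n_1$ symbols linearly into the kernel of $\mathsf H_1$, and adds its own uniform dither, known to all nodes. The inputs in each block are thus independent and uniform.

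The payload has a field of $n_l$ symbols for each $l\ge2$, and its other $n-\sum_ln_l$ symbols are fresh message symbols. In field $l$ of block $b+2(l-1)$, the two users place
\[
\mathsf H_l\big(\bs X_1^{(l)}+\kappa_l(\bs X_1^{(<l)},\bs X_2^{(<l)})\big)\qquad\text{and}\qquad\mathsf H_l\bs X_2^{(l)},
\]
both computed from the inputs of block $b$. Their sum is $\mathsf H_l\bs S^{(l)}$ for block $b$.

\emph{At the relay.} At the end of each block, the relay knows $\mathsf H_1\bs S^{(1)}$ from the dithers. It decodes $\bs S^{(1)}$ and obtains the sum of the payloads. For each $l\ge2$, field $l$ then lets it decode level $l$ of the block sent $2(l-1)$ blocks earlier, whose lower levels it already has.

\emph{On the downlink.} During the next block, the relay broadcasts the sum of the payloads. For each $l\ge2$, it also broadcasts $n-n_l$ symbols that, together with the syndrome in field $l$, determine the sequence $\bs S^{(l)}$ just decoded.

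\emph{Decoding.} By induction on $l$, both users know levels $1,\dots,l$ of both inputs of block $b$ at the end of block $b+2l-1$. This is in time for field $l+1$, which is sent in block $b+2l$. So the encoders are causal, and each user recovers the other's message.

In each block, each user sends $mn-\sum_ln_l$ fresh symbols, and the relay broadcasts the same number. The rate is $R^*-m\epsilon\log p+o(1)$, which the downlink supports. Append $2m$ blocks with dummy messages to finish the decoding. For a fixed number of blocks, the error probability vanishes by the union bound, and the dithers can be fixed by averaging. Finally, let the number of blocks grow and let $\epsilon\to0$.
\end{proof}

\begin{corollary}
Let $G$ be a non-abelian group of prime-power order, and let $Y=X_1X_2N$ with sufficiently weak noise of full support. For every matched downlink, feedback strictly enlarges the capacity region.
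\end{corollary}

\begin{proof}
The corner is achievable with feedback by Theorem~\ref{thm:fb}. The class of $G$ is at least $2$, so Lemma~\ref{lem:weak} and Theorem~\ref{thm:class} exclude it for restricted codes.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For restricted codes, we have determined which weakly noisy versions of a superposition rule meet the corner of the cut-set bound. They are the abelian group adders that satisfy \eqref{eq:G}, and on them FDF with a group code reaches the corner. Only products of finite fields have this property for all weak output noise. The algebraic structure used in \cite{ojk} is therefore a requirement of the problem, and it is invisible in the noiseless model.

Feedback changes the answer, as Theorem~\ref{thm:fb} shows, and the classification for unrestricted codes is open. It is also open whether a non-abelian nilpotent group can be tight under strong noise, what the classification is for three or more users, and what the capacity is when the cut-set bound is not met.

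\begin{thebibliography}{99}
\bibitem{ojk} L. Ong, S. J. Johnson, and C. M. Kellett, ``The capacity region of multiway relay channels over finite fields with full data exchange,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011, arXiv:1106.1969.
\bibitem{nam08} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity bounds for two-way relay channels,'' in \emph{Proc. Int. Zurich Seminar Commun.}, 2008.
\bibitem{oj} L. Ong and S. J. Johnson, ``The capacity region of the restricted two-way relay channel with any deterministic uplink,'' \emph{IEEE Commun. Lett.}, vol.~16, 2012, arXiv:1111.2102.
\bibitem{nam10} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity of the Gaussian two-way relay channel to within $\frac12$ bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{km} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
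\bibitem{ng} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{cf} G. Como and F. Fagnani, ``The capacity of finite abelian group codes over symmetric memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{kp} D. Krithivasan and S. S. Pradhan, ``Distributed source coding using abelian group codes,'' arXiv:0808.2659.
\bibitem{sp} A. G. Sahebi and S. S. Pradhan, ``Abelian group codes for source coding and channel coding,'' arXiv:1305.1598.
\bibitem{spna} A. G. Sahebi and S. S. Pradhan, ``Asymptotically good codes over non-abelian groups,'' arXiv:1202.0863.
\bibitem{forney} G. D. Forney, Jr., ``On the Hamming distance properties of group codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, 1992.
\bibitem{ipe} J. C. Interlando, R. Palazzo, Jr., and M. Elia, ``Group block codes over nonabelian groups are asymptotically bad,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
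\bibitem{knd} N. Karamchandani, U. Niesen, and S. Diggavi, ``Computation over mismatched channels,'' arXiv:1204.5059.
\bibitem{egn} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.
\bibitem{sv} S. Shamai and S. Verd\'u, ``The empirical distribution of good codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{mmu} C. M\'easson, A. Montanari, and R. Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
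\bibitem{tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.
\bibitem{marton} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.
\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244.
\bibitem{pw} Y. Polyanskiy and Y. Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017.
\bibitem{csiszar} I. Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
\end{thebibliography}

\end{document}
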